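\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}

\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\XX{{\mathbb X}}
\def\cc{\mathcal{C}}
\def\co{\mathcal{O}}
\def\cf{\mathcal{F}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title[Topological attractors beyond non-flatness]{Topological attractors for interval maps beyond non-flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinheiro proved that non-flat piecewise $C^2$ interval maps have finitely many non-periodic topological attractors. We extend this to all piecewise monotone maps that satisfy the cross-ratio inequality. For non-oscillating local models at the exceptional points we find the exact hypothesis: they guarantee finiteness if and only if their derivatives are bounded. So flat critical points such as $e^{-1/x}$ are allowed, whereas one singularity $x^\alpha$, with any $\alpha\in(0,1)$, can produce infinitely many attractors.

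In the absence of critical points we replace the exponential bound by the sharp linear one and show that all the attractors are transitive. With one quadratic critical point, an attractor can have an isolated point.
\end{abstract}

\tableofcontents

\section{Introduction}

For smooth maps of the interval, the classical route to the finiteness of attractors passes through the absence of wandering intervals. It was opened by Guckenheimer \cite{Gu} and followed, among others, by Blokh and Lyubich \cite{BL} and by Martens, de Melo and van Strien \cite{MMS}. Discontinuous maps can have wandering intervals, so for them one has to locate the limit sets of these intervals.

For contracting Lorenz maps this was done by Brand\~ao \cite{Br}. Brand\~ao, Palis and Pinheiro treated maps with an arbitrary finite set $\cc$ of discontinuities and critical points. They obtained finitely many non-periodic metric attractors when the branches are $C^3$ with negative Schwarzian derivative \cite{BPP1}, and when they are $C^2$ and non-flat \cite{BPP2}. Here non-flat means that on each side of each point of $\cc$ the map looks like $x^\alpha$ with $\alpha\ge1$. Building on \cite{BPP2}, Pinheiro \cite{Pi} showed that a non-flat piecewise $C^2$ map with finitely many periodic points of each period has at most $\#\cc+4^{\#\cc}$ non-periodic topological attractors. He also asked whether these attractors are transitive.

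We study how much of these hypotheses is needed. Theorem~\ref{ThA} replaces all of them by one condition, the cross-ratio inequality that \'Swi\c{a}tek \cite{Sw} introduced for circle maps. It holds, in particular, under the conditions that Yoccoz \cite{Yo} used to extend Denjoy's theorem. The argument of \cite{BPP2} rests on a Koebe principle for $C^2$ non-flat maps, which we do not have here. In its place we use a combinatorial statement valid for all piecewise monotone maps (Proposition~\ref{PropTimes}), inspired by the predecessors and successors of \cite{BL,MMS}. Theorem~\ref{ThC} shows where finiteness ends: among non-oscillating local models, those with bounded derivative preserve it, and every other one can destroy it.

For maps without critical points, Theorem~\ref{ThB} gives the sharp bound $\#\cc$. Bounds of this kind were known for piecewise expanding maps (Li and Yorke \cite{LY}) and for piecewise contractions (Calder\'on, Catsigeras and Guiraud \cite{CCG}); see also Berry and Mestel \cite{BM} for Lorenz maps.

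Finally, we answer the question on transitivity. The answer is positive if there are no wandering intervals or no critical points, and negative in general (Theorem~\ref{ThD}). The example also shows that the description of the attractors as Cantor sets or cycles of intervals, stated in the arXiv versions of \cite{BPP2,Pi}, needs an extra hypothesis. It does not contradict the finiteness statements of those papers.

\section{Notation and statement of the main results}

Let $\cc\subset(0,1)$ be finite, and call the components of $(0,1)\setminus\cc$ the {\bf\em branches}. A continuous map $f:[0,1]\setminus\cc\to[0,1]$ is {\bf\em piecewise monotone} if it is strictly monotone on each branch. It then sends the branches into $(0,1)$. The iterate $f^n$ is {\bf\em defined} on an interval $T$ if $f^j(T)\cap\cc=\emptyset$ for $0\le j<n$. Let $\XX$ be the set of points of $(0,1)$ at which all iterates are defined. Its complement is countable.

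The {\bf\em itinerary} of $x\in\XX$ is the sequence of branches visited by its orbit. It is {\bf\em aperiodic} if it is not eventually periodic. Let $\omega_f(x)$ be the set of limit points of the orbit, and let $\PP(f)$ be the set of $x\in\XX$ for which $\omega_f(x)$ is finite. A {\bf\em homterval} is a nonempty open interval contained in $\XX$. It is a {\bf\em wandering interval} if its itinerary is aperiodic. The iterates of a wandering interval $I$ are pairwise disjoint, so all its points have the same limit set $\omega_f(I)$.

An infinite compact set $A$ is a (non-periodic topological) {\bf\em attractor} if its {\bf\em realm} $\{x\in\XX\,;\,\omega_f(x)=A\}$ is not meager. These are the sets counted in \cite{Pi}, and they are attractors in the topological sense of Milnor \cite{Mi}. We say that $A$ is {\bf\em transitive} if $A=\omega_f(x)$ for some $x\in A\cap\XX$. A {\bf\em cycle of intervals} is a transitive finite union of nondegenerate compact intervals.

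A point $p$ has two {\bf\em sides}, $p_-$ and $p_+$, whose neighborhoods are the intervals $(p-\varepsilon,p)$ and $(p,p+\varepsilon)$. The map $f$ sends sides to sides. For a side $a$ we write $f^n(a)$ for the one-sided limit of $f^n$, and we put $\co^+(a)=\{f^n(a)\,;\,n\ge1\}$. A set {\bf\em accumulates on} $a$ if it meets every neighborhood of $a$. Let $\cc_\pm$ be the set of sides of the points of $\cc$.

Let $J$ be a compact interval in an open interval $T$, and let $L,R$ be the components of $T\setminus J$. The hyperbolic length of $J$ in $T$ is
$$\ell(J,T)=\log\Big(1+\frac{|J|}{|L|}\Big)+\log\Big(1+\frac{|J|}{|R|}\Big).$$
We say that $f$ satisfies the {\bf\em cross-ratio inequality} if there is $\Gamma\ge0$ such that
\begin{equation}\label{CRI}
\sum_i\big(\ell(J_i,T_i)-\ell(f(J_i),f(T_i))\big)\le\Gamma
\end{equation}
for every finite family of such pairs in which the $T_i$ are pairwise disjoint and each lies in a branch.

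\begin{maintheorem}[Finiteness under the cross-ratio inequality]\label{ThA}
A piecewise monotone map $f$ satisfying the cross-ratio inequality has at most $4^{\#\cc}-1$ attractors. Moreover:
\begin{enumerate}
\item the union of their realms and $\PP(f)$ is residual in $[0,1]$;
\item at most $\#\cc$ of them are not limit sets of wandering intervals, and each of these is a cycle of intervals or a transitive Cantor set $\overline{\co^+(a)}$ with $a\in\cc_\pm$;
\item if $I$ is a wandering interval, then $\omega_f(I)$ is a nowhere dense attractor and equals $\bigcup_{a\in S}\overline{\co^+(a)}$, where $S$ is the set of sides in $\cc_\pm$ on which the orbit of a point of $I$ accumulates.
\end{enumerate}
\end{maintheorem}

The hypothesis holds for non-flat piecewise $C^2$ maps, for maps with non-positive Schwarzian derivative, and when $\log|f'|$ has bounded variation (Section~\ref{SecCRI}). If $\#\fix(f^n)<\infty$ for all $n$, then $\PP(f)$ is, up to a countable set, the union of the basins of the periodic-like attractors (see the proof of Lemma~\ref{LemFiber}). So Theorem~\ref{ThA} contains the finiteness statement of \cite{Pi}. We do not claim that its bound is optimal. The next bound is.

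\begin{maintheorem}[The sharp bound without critical points]\label{ThB}
Suppose that $f$ is a $C^1$ diffeomorphism on each branch, with $\log|f'|$ Lipschitz there. Then $f$ has at most $\#\cc$ attractors, and each of them is a cycle of intervals or a transitive Cantor set. The bound is attained for every value of $\#\cc$.
\end{maintheorem}

Let $\sigma$ be the germ at $0_+$ of a strictly increasing function with $\sigma(0_+)=0$. We call $\sigma$ {\bf\em tame} if it belongs to a Hardy field (a field of real germs closed under differentiation) that contains the identity. Every nonzero germ of a Hardy field has constant sign near $0$. Hence all its germs are monotone near $0$ and have limits in $[-\infty,\infty]$. Examples of tame germs are $x^\alpha$ with $\alpha>0$, $e^{-1/x}$, $x/\log(1/x)$ and $x\log(1/x)$.

We say that $f$ is {\bf\em modeled on} $\sigma$ at a side $a$ of $c\in\cc$ if $f=f(a)+\kappa\,\sigma\circ\phi$ near $a$. Here $\kappa\ne0$ is a constant and $\phi$ is a $C^2$ diffeomorphism from the closure of a neighborhood of $a$ onto an interval $[0,\varepsilon]$, with $\phi(c)=0$. For a set $\Sigma$ of germs, let $\cf(\Sigma)$ be the class of $C^2$ local diffeomorphisms $f:[0,1]\setminus\cc\to[0,1]$, with $\cc$ finite, that are modeled on a germ of $\Sigma$ at each side in $\cc_\pm$. The non-flat maps correspond to $\Sigma=\{x^\alpha\,;\,\alpha\ge1\}$.

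\begin{maintheorem}[The exact range of local models]\label{ThC}
Let $\Sigma$ be a set of tame germs containing the identity. Every map in $\cf(\Sigma)$ has finitely many attractors if and only if every germ in $\Sigma$ has bounded derivative. More precisely:
\begin{enumerate}
\item if the derivatives are bounded, then Theorem~\ref{ThA} applies to every $f\in\cf(\Sigma)$;
\item if $\sigma\in\Sigma$ has unbounded derivative, then there is $f\in\cf(\Sigma)$ with $\#\cc=4$, modeled on $\sigma$ at one side and on the identity at the other seven, that has infinitely many attractors whose realms contain intervals;
\item for $\sigma(x)=x^\alpha$, $0<\alpha<1$, this map has $\#\fix(f^n)<\infty$ for all $n$.
\end{enumerate}
\end{maintheorem}

The attractors in (2) are also metric attractors, so the condition $\alpha\ge1$ cannot be relaxed in \cite{BPP2} either. Tameness cannot be dropped, even for $C^\infty$ unimodal maps (Proposition~\ref{PropFlat}).

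\begin{maintheorem}[An attractor with an isolated point]\label{ThD}
There is a non-flat piecewise $C^\infty$ map, with non-positive Schwarzian derivative and $\#\fix(f^n)<\infty$ for all $n$, that has a wandering interval whose limit set has an isolated point. This attractor is not a Cantor set, is not a cycle of intervals, and is not transitive. The map has $\#\cc=4$ and is modeled on $x^2$ at one side and on the identity at the other seven.
\end{maintheorem}

\section{The cross-ratio inequality}\label{SecCRI}

The following estimates are classical; compare \cite{Yo,Sw}.

\begin{Lemma}\label{LemCRI}
Suppose that on each branch $f$ is a finite composition of homeomorphisms $F$ between open intervals, each of one of the following types:
\begin{enumerate}
\item $F$ is absolutely continuous and $\log|F'|$ agrees almost everywhere with a function of bounded variation;
\item $F$ is a $C^1$ diffeomorphism and $|F'|^{-1/2}$ is convex.
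\end{enumerate}
Then $f$ satisfies the cross-ratio inequality.
\end{Lemma}
\begin{proof}
Homeomorphisms preserve disjointness, so it suffices to treat one increasing map $F$. In case (1), $F$ changes each of $\log(|J|/|L|)$ and $\log(|J|/|R|)$ by at most the variation of $\log F'$ on $T$. Since $s\mapsto\log(1+e^s)$ is $1$-Lipschitz, \eqref{CRI} holds with $\Gamma$ equal to twice the total variation.

In case (2), let $g=(F')^{-1/2}$. Comparing $g$ with its chord gives $F(y)-F(x)\ge(y-x)/(g(x)g(y))$ for $x<y$, that is,
$$\frac{F'(x)F'(y)}{(F(y)-F(x))^2}\le\frac1{(y-x)^2}.$$
The integral of the right side over $L\times R$ is $-\log(1-e^{-\ell(J,T)})$. The integral of the left side is the same expression for $F(J)$ and $F(T)$. Hence $F$ does not decrease $\ell$.
\end{proof}

For $C^3$ maps, type (2) means that the Schwarzian derivative is non-positive.

\begin{Lemma}\label{LemTame}
If $\Sigma$ consists of tame germs with bounded derivative, then every $f\in\cf(\Sigma)$ satisfies the cross-ratio inequality.
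\end{Lemma}
\begin{proof}
Let $\sigma\in\Sigma$. If $\sigma'(0_+)>0$, then $\log\sigma'$ is monotone and bounded near $0$. Suppose that $\sigma'(0_+)=0$. The second derivative of $(\sigma')^{-1/2}$ has the sign of $3(\sigma'')^2-2\sigma'\sigma'''$, which is constant near $0$. A concave function cannot tend to $+\infty$ at $0$. So $(\sigma')^{-1/2}$ is convex and decreasing near $0$.

On the closure of a branch take a $C^2$ diffeomorphism $\Phi$ that agrees with $\pm\phi$, up to a constant, near each endpoint in $\cc$. Put $F=f\circ\Phi^{-1}$. Let $g$ be a positive continuous function that is proportional to $|F'|^{-1/2}$ in a small neighborhood of each endpoint where $F'$ tends to zero, and is constant elsewhere. Then $g$ is convex and $\log(g^2|F'|)$ has bounded variation. If $F_1'=g^{-2}$, then $f=(F\circ F_1^{-1})\circ F_1\circ\Phi$ is a composition as in Lemma~\ref{LemCRI}.
\end{proof}

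\section{Fibers and transitive attractors}

In this section $f$ is any piecewise monotone map. A {\bf\em fiber} is a nonempty compact set $W\subset\XX$ consisting of all the points with a given aperiodic itinerary. It is an interval or a point, and the sets $W_n=f^n(W)$ are pairwise disjoint. Let $H_n\subset(0,1)$ be the largest open interval around $W$ on which $f^n$ is defined, and put $D_n=f^n(H_n)$. Then $\bigcap_nH_n=W$. The $D_n$ are vertices of Hofbauer's Markov diagram, and the arguments of this section are close to the structure theory in \cite{Ho,HR}.

\begin{Lemma}\label{LemFiber}
A point of $\XX$ lies in $\PP(f)$ if and only if its itinerary is eventually periodic. Every wandering interval has an iterate contained in a fiber.
\end{Lemma}
\begin{proof}
If the itinerary of $x$ has period $p$, then $f^{2p}$ maps the interval of points with this itinerary increasingly into itself. So $x$ is periodic, or $f^{2pn}(x)$ converges monotonically to an attracting periodic side. In both cases $\omega_f(x)$ is finite. Conversely, suppose that $\omega_f(x)$ is finite and $x$ is not eventually periodic. For large $n$, the point $f^n(x)$ lies in a small neighborhood of a side of a point of $\omega_f(x)$, and this side determines the next one. Hence the itinerary is eventually periodic.

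Let $I$ be a wandering interval and $Z_n$ the interval of points with the itinerary of $f^n(I)$. The $Z_n$ are pairwise disjoint, so $\overline{Z_n}$ misses $\cc\cup\{0,1\}$ for all $n$ from some $n_0$ on. Then $\overline{Z_{n_0}}$ has the itinerary of $Z_{n_0}$, so $Z_{n_0}$ is compact.
\end{proof}

\begin{Lemma}\label{LemFollow}
Let $W$ be a fiber with $|D_n|\to0$. Then $\omega_f(W)$ is perfect and transitive, and it equals $\overline{\co^+(a)}$ for some $a\in\cc_\pm$ on which the orbit of $W$ accumulates. If $|D_n|<2|W_n|$ for all large $n$, there are at least two such sides $a$.
\end{Lemma}
\begin{proof}
Call $n$ a cutting time if $D_n$ meets $\cc$, that is, if $H_{n+1}\ne H_n$. At a large cutting time, $D_n$ contains exactly one point of $\cc$, and exactly one endpoint of $H_n$ moves. Each endpoint moves infinitely often, because the $H_n$ are open and $W$ is compact.

Let $n_1<n_2<\cdots$ be the large cutting times such that the next cutting time moves the other endpoint. Let $c_j$ be the point of $D_{n_j}\cap\cc$, and let $a_j$ be the side of $c_j$ on which $W_{n_j}$ lies. The endpoint created at time $n_j$ is an endpoint of $H_n$ for $n_j<n\le n_{j+1}+1$. Hence
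\begin{equation}\label{EqFollow}
f^{n-n_j}(a_j)\in\overline{D_n}\qquad\text{for }n_j<n\le n_{j+1}.
\end{equation}
Moreover $I_j=f^{n_j}(H_{n_{j+1}+1})$ is a neighborhood of $a_j$ containing $W_{n_j}$. The map $g_j=f^{n_{j+1}-n_j}$ sends $I_j$ onto a neighborhood of $a_{j+1}$ contained in $D_{n_{j+1}}$, with endpoints $c_{j+1}$ and $g_j(a_j)$.

Write $a\to b$ if $\co^+(a)$ accumulates on the side $b$. Each iterate is continuous and injective near $b$. So this relation is transitive, and $a\to b$ implies that every point of $\co^+(b)$ is an accumulation point of the set $\co^+(a)$. For large $j$ the pair $(a_j,a_{j+1})$ occurs infinitely often, so $a_j\to a_{j+1}$. Let $S^*$ be the set of sides that occur infinitely often among the $a_j$. It follows that $a\to b$ for all $a,b\in S^*$. Thus $A=\overline{\co^+(a)}$ is perfect and does not depend on $a\in S^*$.

The orbit of $W$ accumulates on $a$, so $A\subset\omega_f(W)$. The opposite inclusion follows from \eqref{EqFollow}. As $A$ is infinite, the sides along the orbit of $a$ are all distinct. So $y=f^m(a)$ belongs to $\XX$ for large $m$, and $\omega_f(y)=A$ because $A$ is perfect.

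Finally, suppose that $S^*=\{a\}$. For large $j$ the intervals $I_j$ and $g_j(I_j)$ are nested. The inclusion $g_j(I_j)\subset I_j$ would make the itinerary of $W_{n_j}$ periodic. Hence $D_{n_{j+1}}$ contains both $W_{n_j}$ and $W_{n_{j+1}}$. If $|D_n|<2|W_n|$ for large $n$, we get $|W_{n_j}|<|W_{n_{j+1}}|$ for all large $j$, which is impossible.
\end{proof}

For $c\in\cc$, let $U_c$ be the interior in $(0,1)$ of the closure of $\bigcup_{n\ge0}f^{-n}(c)$. No homterval meets $U_c$. The sets $U_c$ and the homtervals together form an open and dense set. Except for the transitivity of the Cantor sets, the next statement is essentially in \cite{Pi}. We give a direct proof.

\begin{Proposition}\label{PropU}
If $U_c\ne\emptyset$, then $c\in U_c$ and there is a set $A_c$ such that $\omega_f(x)=A_c$ on a residual subset of $U_c$. It is a cycle of intervals or a transitive Cantor set $\overline{\co^+(a)}$ with $a\in\cc_\pm$.
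\end{Proposition}
\begin{proof}
Images of sets are taken wherever the iterate is defined. Since $f$ is open on the branches, $f(U_c)\subset U_c$. Every nonempty open subset of $U_c$ contains preimages of $c$ of arbitrarily high order, so it has arbitrarily high iterates containing a neighborhood of $c$. In particular $c\in U_c$. For small $\varepsilon>0$ put
$$V_\varepsilon=\bigcup_{n\ge0}f^n((c-\varepsilon,c+\varepsilon))\subset U_c,\qquad A_c=\bigcap_\varepsilon\overline{V_\varepsilon}.$$
If an open set meets $A_c$, then the points of $U_c$ that visit it after a given time form an open and dense subset of $U_c$. So $\omega_f(x)\supset A_c$ for generic $x\in U_c$. As $c\in A_c$, such an orbit enters every $V_\varepsilon$, and therefore $\omega_f(x)=A_c$.

The set $V_\varepsilon$ has finitely many components. Indeed, a component that misses $\cc$ is mapped into a single component. Since it is not a homterval, after finitely many steps we reach a component that meets $\cc$. There are finitely many of these, and the image of each meets finitely many components. So finitely many components form a forward invariant set containing $(c-\varepsilon,c+\varepsilon)$.

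If $A_c$ has interior, this interior meets $U_c$. By forward invariance $A_c$ contains a neighborhood of $c$. Hence $A_c=\overline{V_\varepsilon}$ for small $\varepsilon$, and it is a cycle of intervals.

Otherwise, by compactness, the maximal length of the components of $V_\varepsilon$ tends to zero with $\varepsilon$. Take a generic $x\in U_c$. No other point shares the itinerary of a point of $U_c$, and only countably many itineraries are eventually periodic. So $\{x\}$ is a fiber. Given $\varepsilon$, choose $k$ with $|f^k(x)-c|<\varepsilon$. For large $n$ we have $f^k(H_n)\subset V_\varepsilon$, and hence $D_n\subset V_\varepsilon$. Thus $|D_n|\to0$, and Lemma~\ref{LemFollow} applies.
\end{proof}

\section{Limit sets of wandering intervals}

Fix a fiber $W$ that is not a point. We write $W_m<W_n$ if $W_m$ lies to the left of $W_n$, and $[W_m,W_n]$ for their convex hull. We write $m\sim n$ if $f^m$ and $f^n$ have the same orientation on $W$.

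A {\bf\em left collar} of $W_n$ is an interval $L=(z,\min W_n)\subset\RR$. It is {\bf\em clean} if it contains no $W_m$ with $m<n$ and $m\sim n$. Let $K(n,L)$ be the set of $k\in\{1,\dots,n\}$ such that
$$n-k\sim n,\qquad W_n<W_{n-k},\qquad f^k\text{ is defined on }[W_n,W_{n-k}],\qquad W_{n+k}\subset L.$$
For such $k$, the map $f^k$ is increasing on $[W_n,W_{n-k}]$, so $n+k\sim n$. The definitions for right collars are symmetric. Shortening a collar preserves cleanness and can only reduce $K$. The {\bf\em pullbacks} of $L$ are the largest collars $L_i\subset(0,1)$ of $W_i$, $0\le i<n$, such that $f^{n-i}$ is defined on $L_i$ and maps it into $L$. We do not require this map to be onto.

\begin{Lemma}\label{LemMult}
If $L$ is clean, no point lies in more than $2+2\#K(n,L)$ of its pullbacks.
\end{Lemma}
\begin{proof}
Consider the indices $i$ in one class of $\sim$ for which $L_i$ contains a given point $x$. The corresponding $W_i$ all lie on the same side of $x$. Let $W_j$ be the farthest from $x$, so that $L_j$ contains every other $W_i$. If $i<j$, applying $f^{n-j}$ gives $W_{n-j+i}\subset L$ and $n-j+i\sim n$, against cleanness. If $i>j$, applying $f^{n-i}$ and $f^{n-j}$ to $L_j\cup W_j$ shows that $i-j\in K(n,L)$.
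\end{proof}

\begin{Lemma}\label{LemChain}
Let $L$ be a clean left collar of $W_n$ with $s=\#K(n,L)\ge2$. Put $k=\min K(n,L)$ and $m=n+k$. Then:
\begin{enumerate}
\item $K(n,L)=\{k,2k,\dots,sk\}$ and $W_{n+sk}<\dots<W_{n+k}$;
\item the part $L'$ of $L$ to the left of $W_m$ is a clean collar of $W_m$, and $k\in K(m,L')$;
\item $R'=(\max W_m,\max W_n)$ is a clean right collar of $W_m$, and $K(m,R')=\emptyset$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $l\in K(n,L)$, $0<e<l$, $n+e\sim n$ and $W_{n+e}\subset L$. The map $f^e$ is increasing on $[W_n,W_{n-l}]$, so $W_{n+e}<W_{n-l+e}$ and $n-l+e\sim n$. As $L$ is clean, $W_{n+e}<W_n<W_{n-l+e}$. Applying $f^{l-e}$, we obtain
\begin{equation}\label{EqEuclid}
W_{n+l}<W_{n+l-e}<W_n\qquad\text{and}\qquad l-e\in K(n,L).
\end{equation}
With $e=k$, this gives (1). With $l=k$, it shows that no such $e$ exists. So $L$ contains no $W_i$ with $i<m$ and $i\sim n$, and therefore $L'$ and $R'$ are clean. Since $2k\in K(n,L)$, the map $f^k$ is defined on $f^k([W_n,W_{n-2k}])\supset[W_m,W_n]$, and $W_{m+k}\subset L'$. This proves (2).

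Suppose that $l\in K(m,R')$. Then $W_{m-l}$ lies to the left of $W_m$ and is not contained in $L$, so
$$W_{m-l}<W_{m+k}<W_m<W_{m+l}<W_n.$$
In particular $l\ne k$. Recall that $m-l\sim n$. If $l>k$, then $f^{l-k}$ is defined and increasing on $[W_{m-l},W_m]$, and it turns $W_{m-l}<W_{m+k}$ into $W_n<W_{m+l}$. If $l<k$, then $f^{k-l}$ is defined and increasing on $[W_m,W_n]$, and it turns $W_{m+l}<W_n$ into $W_{m+k}<W_{m-l}$. Both conclusions are false.
\end{proof}

\begin{Proposition}\label{PropTimes}
Let $f$ be piecewise monotone and $p\in\omega_f(W)$. There are arbitrarily large $n$, with $W_n$ arbitrarily close to $p$, for which the following holds. Let $T_n$ be the union of $W_n$ and its two collars of length $|W_n|/4$. For $0\le i<n$, let $T_i$ be the union of $W_i$ and the pullbacks of these collars. Then no point lies in more than nine of $T_0,\dots,T_{n-1}$.
\end{Proposition}
\begin{proof}
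Call the collars of lengths $|W_n|/2$ and $|W_n|/4$ the half and quarter collars. By Lemma~\ref{LemMult}, it suffices to find $n$ for which both quarter collars are clean and have $\#K\le1$.

Start with an interval $W_{n_0}$ close to $p$, with $n_0$ large. We shall replace it, finitely many times, by an interval of the orbit contained in one of its half collars. The length is at least halved at each step. So the final interval lies within distance $|W_{n_0}|$ of $W_{n_0}$, and its index tends to infinity with $n_0$.

While a half collar is not clean, we pass to an interval of smaller index inside it. This ends with an index $n$ for which both half collars are clean. If both quarter collars have $\#K\le1$, we are done. Otherwise assume, by symmetry, that the left one has $\#K\ge2$.

We now have a clean left collar $L$ with $|L|\ge|W_n|/2$, and we apply Lemma~\ref{LemChain} to it. By item (1), $W_m$ lies in the left quarter collar of $W_n$. Hence $|L'|\ge|W_n|/4\ge|W_m|$. By item (3), the right quarter collar of $W_m$ is clean and has $K=\emptyset$. If the left quarter collar of $W_m$ has $\#K\le1$, we are done. If not, we repeat this step with $(m,L')$ in place of $(n,L)$.

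By item (2), the increments $k=m-n$ do not increase. If the process never stopped, they would be eventually constant. As $f^k$ is defined on $[W_m,W_n]$ at each step, the itinerary of $W$ would be eventually periodic.
\end{proof}

\begin{Proposition}\label{PropOmega}
Suppose that $f$ satisfies the cross-ratio inequality. Let $S$ be the set of sides in $\cc_\pm$ on which the orbit of $W$ accumulates. Then $\omega_f(W)=\bigcup_{a\in S}\overline{\co^+(a)}$.
\end{Proposition}
\begin{proof}
Denote the union by $P$. Define $S'$ and $P'$ in the same way, with $\cc_\pm\cup\{0_+,1_-\}$ in place of $\cc_\pm$. Clearly $P\subset P'\subset\omega_f(W)$. Since $f$ maps the branches into $(0,1)$, each side in $S'\setminus S$ is the image of a side in $S'$. In particular $\omega_f(W)\cap\{0,1\}\subset P'$.

Suppose that $p\in\omega_f(W)\setminus P'$. Take $n$ and $T_0,\dots,T_n$ as in Proposition~\ref{PropTimes}, with $\overline{T_n}\subset(0,1)\setminus P'$. The intervals $T_0,\dots,T_{n-1}$ can be split into nine families of disjoint intervals, by coloring them in the order of their left endpoints. Hence
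$$\sum_{i<n}\big(\ell(W_i,T_i)-\ell(W_{i+1},f(T_i))\big)\le9\Gamma.$$
Let $M$ be a component of $T_i\setminus W_i$ whose image is not a whole component of $T_{i+1}\setminus W_{i+1}$. Then $M$ reaches the boundary of its branch. So it is a neighborhood of a side $a\in\cc_\pm\cup\{0_+,1_-\}$ with $f^{n-i}(a)\in\overline{T_n}$, and thus $a\notin S'$. It follows that $M$ contains a fixed neighborhood of $a$ that misses the orbit of $W$. So $|f(M)|\ge\eta$ for some $\eta>0$ that depends only on $f$ and $W$. Consequently, for every $i<n$,
$$\ell(W_{i+1},f(T_i))\le\ell(W_{i+1},T_{i+1})+2|W_{i+1}|/\eta.$$
Adding these estimates, and using $T_0\subset H_n$ and $\sum|W_i|\le1$, we get
$$\ell(W,H_n)\le\ell(W,T_0)\le2\log5+9\Gamma+2/\eta.$$
The left side tends to infinity with $n$, a contradiction. Therefore $\omega_f(W)=P'$.

Now suppose that $p\in P'\setminus P$. Then $p\in\overline{\co^+(a)}$ for some $a\in S'\setminus S$ that is not an iterate of a side in $S$. Taking successive preimages of $a$ in $S'$, we see that $a$ lies on a cycle contained in $\{0_+,1_-\}$. This shows that $P'\setminus P\subset\{0,1\}$. So $p$ is isolated in $\omega_f(W)$, and its inner side is fixed by $f^2$. An orbit that comes close to $p$ at a late time is then again close to $p$ two steps later. Hence the itinerary of $W$ is eventually periodic, which is again a contradiction.
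\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThA}]
A generic point lies in a homterval or in some $U_c$. A homterval that is not wandering is contained in $\PP(f)$. If $I$ is wandering, then $\omega_f(I)$ is infinite by Lemma~\ref{LemFiber}, so it is an attractor. It is nowhere dense, because it misses the open set $\bigcup_nf^n(I)$ and lies in its closure. Items (1), (2) and (3) now follow from Propositions~\ref{PropU} and~\ref{PropOmega}.

Let $m$ be the number of $c\in\cc$ with $U_c\ne\emptyset$. No wandering interval accumulates on these points. So the number of attractors is at most $m+4^{\#\cc-m}-1\le4^{\#\cc}-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThB}]
We use the argument of Schwartz \cite{Sc}. Let $\Lambda$ be a Lipschitz constant for $\log|f'|$ on the branches, and let $W$ be a fiber that is not a point. Write $|H_n|=(1+\varepsilon_n)|W|$, and take $n$ so large that $e^{2\Lambda}\varepsilon_n<1$. Suppose that $i\le n$ and $|f^j(H_n)|<2|W_j|$ for all $j<i$. Then the distortion of $f^i$ on $H_n$ is at most $e^{2\Lambda}$, so
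$$|f^i(H_n)|\le(1+e^{2\Lambda}\varepsilon_n)|W_i|<2|W_i|.$$
By induction $|D_n|<2|W_n|$. By Lemma~\ref{LemFollow}, the nowhere dense set $A=\omega_f(W)$ is a transitive Cantor set, and the orbit of $W$ accumulates on two sides $a\in\cc_\pm$ with $\overline{\co^+(a)}=A$. They belong to points $c$ with $U_c=\emptyset$. Assign these two sides to $A$.

Every other attractor is some $A_c$, and we assign to it both sides of $c$. Different attractors receive disjoint pairs, so there are at most $\#\cc$ of them.

For sharpness, divide $[0,1]$ into $d$ equal intervals and put a copy of $x\mapsto2x\bmod1$ on each. The resulting map has slope $2$, exactly $d$ discontinuities and $d$ attractors.
\end{proof}

\section{Maps with infinitely many attractors}\label{SecSing}

Our examples are limits of successive perturbations, a scheme used by Hall \cite{Ha} to produce wandering intervals. We work on $[-1,4]$ with $\cc=\{0,1,2,3\}$; an affine conjugacy gives maps of $[0,1]$.

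Let $\sigma$ be a tame germ with unbounded derivative. Then $\sigma'(0_+)=\infty$ and $\sigma$ is concave near $0$. Replace $\sigma(x)$ by $2\sigma(\rho x)/\sigma(\rho)$ with $\rho$ small. Now $\sigma:(0,1]\to(0,2]$ is a concave $C^2$ diffeomorphism and $x\sigma'(x)/\sigma(x)$ is monotone. In particular $\sigma(x)\ge2x$.

The next lemma says that an interval of bounded logarithmic length, placed very close to $0$, leaves $(0,1)$ as a very short interval. This fails at a repelling fixed point with finite multiplier.

\begin{Lemma}\label{LemFunnel}
Let $y\in(1,2)$ and $z_j=\sigma^{-j}(y)$. There are positive numbers $\kappa_j\to0$ with the following property. For every $C>0$, the function $s\mapsto\sigma^j(z_je^s)$ is defined on $[-C,C]$ for large $j$, and its derivative is $\kappa_j(1+o(1))$ uniformly there.
\end{Lemma}
\begin{proof}
Put $\psi(s)=\log\sigma(e^s)$ and $E=\psi'$. Then $E$ is monotone and $0<E\le1$. Extend $\psi$ to $\RR$ with $E$ constant on $[0,\infty)$. Let $s_j=\log z_j$. We have $s_j-s_{j+1}\to\infty$, because $\sigma(x)/x\to\infty$. Put $I_j=[s_j-C,s_j+C]$ and $I_{j,i}=\psi^{j-i}(I_j)\subset I_i$. The oscillation of $\log(\psi^j)'$ on $I_j$ is at most
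$$\Delta_j=\sum_{i=1}^j\operatorname{Var}(\log E,I_{j,i}).$$
It suffices to show that $(\psi^j)'(s_j)\to0$ and $\Delta_j\to0$. Indeed, $I_{j,0}$ then shrinks to $\log y$, so the extension of $\psi$ is not used, and $\kappa_j=y\,(\psi^j)'(s_j)$ works.

Suppose that $E(-\infty)>0$. Then $\log E$ has finite variation, so $\psi^j$ maps $[s_{j+1},s_j]$ onto $[s_1,s_0]$ with bounded distortion. Hence $(\psi^j)'(s_j)\to0$. The $I_i$ are eventually disjoint, so $\sum_i\operatorname{Var}(\log E,I_i)<\infty$. Thus $\Delta_j$ is bounded and $|I_{j,i}|\to0$ for each fixed $i$. Dominated convergence gives $\Delta_j\to0$.

Suppose that $E(-\infty)=0$. Then $(\psi^j)'(s_j)\le E(s_j)\to0$. By tameness $E'/E\ge0$ has a limit at $-\infty$. This limit is zero, since otherwise $\psi$ would be bounded below. So $\log E$ is Lipschitz and its variation on $I_j$ tends to zero. Also $E\le1/2$ on all but finitely many $I_i$, so $\sum_{i<j}|I_{j,i}|=O(|I_{j,j-1}|)\to0$. Again $\Delta_j\to0$.
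\end{proof}

Consider the bounded holomorphic functions $\varphi$ on the disc $\{|x|<2\}$ that are real on the real axis and fix $-1$. We use the supremum norm and stay in a small ball around $\varphi_1(x)=(x-x^2)/2$, so that $\varphi'>0$ on $[-1,0]$ and $\varphi'(-1)>1$. Define
$$f(x)=\begin{cases}
\varphi(x)&\text{on }[-1,0),\\
\sigma(x)&\text{on }(0,1),\\
5x-6&\text{on }(1,2),\\
12-4x&\text{on }(2,3),\\
4-\frac92(4-x)&\text{on }(3,4].
\end{cases}$$
Fix disjoint compact intervals $J_1<J_2<\cdots$ in $(-\frac12,-\frac38)$ that converge to a point $b$ of this interval. Put $B_k=[\min J_k,b]$. Let $\nu(k)$ be one plus the odd part of $k$, so that $\nu(2k)=\nu(k)\ge2$. Let $Y_k\subset(1,2)$ be the open interval that is mapped into $(3,4)$, stays there for exactly $\nu(k)$ steps, and is then mapped onto $\interior J_{2k}$. It does not depend on $\varphi$. Our aim is to send each $J_k$ into $Y_k$.

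An iterate defined on an interval is {\bf\em plain} if it never visits $(3,4)$ at two consecutive times. We say that $\varphi$ is {\bf\em ready at level $k$} if there are $r\in(0,1)$ and plain iterates $h=f^p$, $Q=f^q$ and $F=f^N$ such that:
\begin{enumerate}
\item[(R1)] $h$ is defined and increasing on $[-r,0)$, with $x<h(x)<0$, $h(0_-)=0$ and $h'(0_-)<1$, and $f^i(0_-)\notin\cc$ for $0<i<p$;
\item[(R2)] $Q$ is increasing near $3_+$, $f^i(3_+)\notin\cc$ for $0<i\le q$, and $v=Q(3_+)\in(-r,0)$;
\item[(R3)] $F$ is defined and increasing on $B_k$, and $F(B_k)\subset(v,h(v))$.
\end{enumerate}
The function $\varphi_1$ is ready at level $1$, with $p=q=1$, $N=0$ and $r=3/4$.

\begin{Lemma}\label{LemStep}
A function that is ready at level $k$ is a limit of functions that are ready at level $k+1$, with larger $p$ and $q$, and that satisfy:
\begin{enumerate}
\item[$(*_k)$] some plain iterate, which spends at least $k$ consecutive steps in $(0,1)$, is defined on $J_k$ and maps it into $Y_k$.
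\end{enumerate}
\end{Lemma}
\begin{proof}
We open the cycle of $0_-$, so that $B_k$ crosses $0$ with a very small length. We then lead it to the point $3$, which separates $J_k$ from $B_{k+1}$, and close a new cycle that attracts $B_{k+1}$.

\smallskip
\emph{Step 1: parameters.} Take polynomials $P_0,P_1$ that vanish at $-1$ and vanish, together with their derivatives, at the points $f^i(0_-)$, $0<i<p$. Require also that $P_0(0)=P_1'(0)=1$ and $P_1(0)=0$. Consider $\varphi+t_0P_0+t_1P_1$ for small $t=(t_0,t_1)$.

We keep the names $h,Q,F$ for the same compositions of branches, with $h$ extended across $0$ and $Q$ extended to $3$, and we put $v=Q(3)$. Let $\xi$ be the fixed point of $h$ near $0$ and $\lambda=h'(\xi)$. A subscript $0$ on $h,F,v,\lambda$ indicates the value at $t=0$. At $t=0$ we have $\partial\xi/\partial t_0\ne0$, $\partial\xi/\partial t_1=0$ and $\partial\lambda/\partial t_1\ne0$. So $(\xi,\lambda)$ can be used as parameters near $(0,\lambda_0)$.

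The $h$-orbits of points of $[-r,0]$ increase to $\xi$ when $\xi\ge0$, at a uniform exponential rate. So the products $\prod_{i<n}(h'(h^i(x))/\lambda)$ converge uniformly. Hence, as $n\to\infty$ and $t\to0$ with $\xi\ge0$,
$$\lambda^{-n}(\xi-h^n(x))\to w(x)\quad\text{in }C^1([-r,0]),$$
where $w'<0$, $w(0)=0$ and $w\circ h_0=\lambda_0w$.

By (R3), $w(F_0(B_k))\subset(\lambda_0w(v_0),w(v_0))$. Choose $w_*$ and $\theta_\pm$ with
$$\lambda_0\theta_+<w(F_0(B_{k+1}))<w_*<w(F_0(J_k))<\theta_-<w(v_0)<\theta_+.$$
Given a small $z>0$, let $n$ be the integer with $\lambda_0z\le\lambda_0^n<z$. For $\theta\in[\theta_-,\theta_+]$ define the parameters by
$$\lambda^n=\frac z{\theta-w_*},\qquad\xi=\theta\lambda^n.$$
As $z\to0$, uniformly in $\theta$, we have $t\to0$ and
\begin{equation}\label{EqScale}
\frac{h^n(x)}z\to\frac{\theta-w(x)}{\theta-w_*}\ \text{ in }C^1([-r,0]),\qquad\frac{h(0)}z\to\frac{(1-\lambda_0)\theta}{\theta-w_*}>1.
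\end{equation}
So there is $C>1$ such that, for all small $z$ and all $\theta$,
\begin{equation}\label{EqPos}
h^n(F(J_k))\subset[ze^{-C},ze^{-1/C}],\qquad h^n(F(B_{k+1}))>z,\qquad z<h(0)<ze^C.
\end{equation}

\smallskip
\emph{Step 2: the choice of $z$.} By Lemma~\ref{LemFunnel}, applied to a point of $Y_k$, there are arbitrarily small $\delta>0$ such that an iterate of $\sigma$ maps $[2\delta/C,24C\delta]$ into $Y_k$. Fix such a $\delta$, small enough for the estimates below, whose constants do not depend on $\delta$ or $z$.

We claim that there are arbitrarily small $z$ and iterates $G=f^M$, defined on $[ze^{-C},ze^C]$ and using only the branches $(0,1)$ and $(1,2)$, such that
\begin{equation}\label{EqG}
G(z)=3,\qquad\frac\delta2\le\frac d{ds}G(ze^s)\le6\delta\quad\text{for }|s|\le C.
\end{equation}
Apply Lemma~\ref{LemFunnel} to the fixed point $y=3/2$. For large $j$ choose $m$ with $\delta\le5^m\kappa_j<5\delta$. The function $\Psi(s)=\frac32+5^m(\sigma^j(z_je^s)-\frac32)$ has derivative in $[\delta/2,6\delta]$ for $|s|\le C+3/\delta$. So $\Psi(s_*)=3$ for some $s_*\in(0,3/\delta]$. For $|s-s_*|\le C$ we have $\Psi(s)\in(2,4)$, and the $m$ preceding points of the orbit lie in $(\frac32,2)$. Take $z=z_je^{s_*}$ and $M=j+m$.

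\smallskip
\emph{Step 3: the new cycle.} Let $x_0<0$ be the point with $h(x_0)=z$, and put
$$\tilde h=h^n\circ Q\circ G\circ h\quad\text{on }[x_0,0].$$
The map $G\circ h$ sends $[x_0,0]$ into $[3,3+6C\delta]$. By \eqref{EqScale} and \eqref{EqG},
$$0<\tilde h'=O(\delta),\qquad\frac{\tilde h(0)}z=\frac{\theta-w(v_0)}{\theta-w_*}+O(\delta)+o(1).$$
Thus $\tilde h$ is a contraction, and $\tilde h(0)$ has opposite signs at $\theta_-$ and $\theta_+$. Fix $\theta$ with $\tilde h(0)=0$.

If $x\in[-r,0)$ and $h^{i-1}(x)<0$, then $h^i$ is a true iterate of $f$ at $x$. Hence $\tilde h$ is an iterate of $f$ on $(x_0,0)$, and the new cycle of $0_-$ meets $\cc$ only at $0$. Put
$$\tilde Q=h^n\circ Q,\qquad\tilde v=h^n(v)=\tilde h(x_0)\in(x_0,0),\qquad\tilde F=\tilde h\circ h^{n-1}\circ F,$$
and take $-\tilde r\in(x_0,\tilde v)$. Then (R1) and (R2) hold. Since $F(B_k)<h(v)$, we have $h^{n-1}(F(B_k))<\tilde v<0$. By \eqref{EqPos}, $h^{n-1}(F(B_{k+1}))>x_0$. So $\tilde F(B_{k+1})\subset(\tilde v,\tilde h(\tilde v))$, which is (R3).

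Finally, $G\circ h^n\circ F$ is an iterate of $f$ on $J_k$, and it maps $J_k$ into $[3-6C\delta,3-\delta/(2C)]$. One more step leads into $[2\delta/C,24C\delta]$, and an iterate of $\sigma$ leads from there into $Y_k$. All these compositions are plain, since $Q$ is always preceded by a visit to $(1,2)$. For small $z$ the stay in $(0,1)$ is as long as we wish. This proves $(*_k)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThC}]
Item (1) is Lemma~\ref{LemTame}. For item (2), we apply Lemma~\ref{LemStep} repeatedly, starting from $\varphi_1$. Condition $(*_k)$ is open. So is the condition that $f^i(0_-)\notin\cc$ for $0<i<p$ and $f^i(3_+)\notin\cc$ for $0<i\le q$. At each step we take a closed ball around the new function, contained in the previous ball, on which these conditions hold. Letting the radii tend to zero, we obtain a map $f$ that satisfies every $(*_k)$ and for which the orbits of $0_-$ and $3_+$ never return to $\cc$.

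Let $k$ be odd. The orbit of $J_k$ passes successively through $Y_k,J_{2k},Y_{2k},J_{4k},\dots$, so all iterates are defined on $J_k$. Its stays in $(0,1)$ are finite but of unbounded length, so $\interior J_k$ is a wandering interval. Its stays in $(3,4)$ have length one, except those that follow a visit to some $Y_{2^jk}$. These have length $k+1$ and end in $J_{2^{j+1}k}$, which tends to $b$. Therefore
$$\max\omega_f(J_k)=4-(2/9)^{k+1}(4-b).$$
So the attractors $\omega_f(J_k)$, for odd $k$, are pairwise distinct.

For item (3), we use the o-minimality of the real field with exponentiation and restricted analytic functions \cite{DM}. It implies that $\fix(f^n)$ is a finite union of points and intervals. If this set is infinite then, by analyticity, $f^n$ is the identity on a whole component of its domain. Following an endpoint of this component, we find a side $a$ at the end of a branch near which $f^n$ is the identity. But the fixed sides $(-1)_+$, $0_+$ and $4_-$ are repelling. The sides $1_\pm$, $2_\pm$ and $3_-$ are eventually mapped to these, and $0_-$ and $3_+$ are not periodic. So there is no such $a$.
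\end{proof}

At a flat critical point with no condition on its shape, the same combinatorics can be prescribed directly.

\begin{Proposition}\label{PropFlat}
There is a $C^\infty$ unimodal map of $[0,1]$ with only one critical point and infinitely many attractors.
\end{Proposition}
\begin{proof}
On $[0,\frac12]$ let $f=f_0$ be a smooth map onto $[0,1]$, with $f_0'>0$ on $[0,\frac12)$, $f_0(x)>x$ for $x>0$, and $1-f_0$ flat at $\frac12$. On $[0.55,1]$ let $f(x)=2-2x$, and put $g(x)=1-x/2$. Choose disjoint compact intervals $J_1>J_2>\cdots$ in $(0.5,0.52)$ that converge to $\frac12$. Note that $g^i(J_k)\subset(0.6,0.75)$ for $i\ge1$. For large $m_k$, the interval $Y_k=g\circ f_0^{-m_k}\circ g^{\nu(k)}(\interior J_{2k})$ is as close to $1$ as we wish. An iterate of $f$ maps it into $J_{2k}$, however $f$ is defined on $(0.5,0.55)$.

Let $\chi_k$ be smooth and nondecreasing, equal to $0$ up to $\max J_{k+1}$ and to $1$ from $\min J_k$ on. Choose the $m_k$ and points $y_k\in Y_k$ so that $y_1>0.95$ and $y_k$ increases to $1$ fast enough for $\chi=\sum_k(y_{k+1}-y_k)\chi_k$ to converge in $C^\infty$. Then $1-\chi=y_k$ on $J_k$. On $[0.5,0.52]$ put $f=1-\chi-\zeta$. Here $\zeta$ is smooth, vanishes to infinite order at $\frac12$, has positive derivative for $x>\frac12$, and is so small that $f(J_k)\subset Y_k$ for all $k$ and $f(0.52)>0.9$. Complete $f$ smoothly on $[0.52,0.55]$ with $f'<0$.

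Each $\interior J_k$ is a homterval, and it is wandering because $m_k\to\infty$. The distance from $\omega_f(J_k)$ to the fixed point $2/3$ is $2^{-\nu(k)}/6$, which takes infinitely many values.
\end{proof}

\section{An attractor that is not transitive}

We adapt the scheme of Section~\ref{SecSing}. Now $\varphi$ belongs to a small $C^3$ neighborhood of $-x^2$ in the complete metrizable space of $C^\infty$ functions on $[-1,0]$ with $\varphi(-1)=-1$ and $\varphi'(0)=0$. Such a function is modeled on $x^2$ at $0_-$ and has negative Schwarzian derivative. Define
$$f(x)=\begin{cases}
\varphi(x)&\text{on }[-1,0),\\
4x&\text{on }(0,1),\\
2x-\frac12&\text{on }(1,2),\\
2x-\frac92&\text{on }(2,3),\\
\frac12(x-\frac72)-\frac13&\text{on }(3,4].
\end{cases}$$
All the branches are increasing. The isolated point will be $f(2_-)=7/2$. Let $J=[-0.45,-0.4]$. We call $\varphi$ {\bf\em ready} if there are $r\in(0,1)$ and iterates $h,Q,Q_-,F$ such that:
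\begin{enumerate}
\item $h$ satisfies (R1);
\item $Q$ and $Q_-$ satisfy (R2) at the sides $2_+$ and $2_-$, with values $v$ and $v_-$;
\item $F$ is defined on $J$, and $v<F(J)<v_-<h(v)$;
\item $h$ and $Q$ do not use the branch $(3,4)$, and $Q_-$ uses it only once, at $7/2$.
\end{enumerate}
The function $-x^2$ is ready, with $h=Q=f$, $Q_-=f^2$, $F$ the identity and $r=3/4$.

\begin{Lemma}\label{LemStepD}
Let $\varphi$ be ready and $\varepsilon>0$. Then $\varphi$ is a limit of ready functions whose iterate $\tilde F$ prolongs $F$, in such a way that the new part of the orbit of $J$ visits $(3,4)$ exactly once, does so within distance $\varepsilon$ of $7/2$, and spends more than $1/\varepsilon$ consecutive steps in $(0,1)$.
\end{Lemma}
\begin{proof}
The orbit of $f(2_+)=-1/2$ converges to the cycle of $0_-$ without landing on it. Let $\beta_1$ be a bump function equal to $1$ near $-1/2$, whose support misses this cycle and the later points of this orbit. Let $\beta_0$ be a bump function equal to $1$ near $0$, whose support misses the other points of the cycle. Both supports are small. Consider $\varphi+t_0\beta_0+\tau\beta_1$.

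Composing $Q,Q_-,F$ with a common power of $h$, we may take $r$ as small as we wish. Then $h$ does not depend on $\tau$, and we may use $t=h(0)$ as a parameter in place of $t_0$. On $[-r,0]$ we have $h'(x)\asymp|x|$, $h'\le1/2$ and $h=h_0+O(t)$. Also $\partial v/\partial\tau>0$ at the origin. As before, a subscript $0$ refers to the unperturbed map.

In the coordinate $s=\log(1/|x|)$, the map $h_0$ is $2s+O(1)$ and has derivative $2+O(e^{-s})$. Hence $B(x)=\lim_i2^{-i}\log(1/|h_0^i(x)|)$ is a positive $C^1$ function on $[-r,0)$, with
$$B'>0,\qquad B\circ h_0=2B,\qquad|h_0^i(x)|\asymp\exp(-2^iB(x)).$$
Put $\gamma=B/B(v_0)$, and choose $\gamma_*$ so that, for the unperturbed map,
$$1<\gamma(F(J))<\gamma_*<\gamma(v_-)<2.$$
For large $n$, take $M$ with $z=2\cdot4^{-M}\asymp\exp(-2^nB(v_0))$. Put $t=z+z^{\gamma_*}$ and $G=f^M$, so that $G(x)=2x/z$ near $z$.

Let $x$ range over a compact subset of $[-r,0)$ on which $\gamma<2$. For $i<n$ we have $|h_0^i(x)|\ge|h_0^{n-1}(x)|\asymp z^{\gamma(x)/2}\gg t$. Since $h'\le1/2$, induction gives $h^i(x)=h_0^i(x)+O(t)<0$. It follows that, uniformly in $x$,
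\begin{equation}\label{EqQuad}
t-h^n(x)\asymp z^{\gamma(x)},\qquad(h^n)'(x)\le e^{O(n)}z^{\gamma(x)}=z^{\gamma(x)+o(1)}.
\end{equation}

Define $x_0<0$ by $h(x_0)=z$, so that $|x_0|\asymp z^{\gamma_*/2}$. Put $\tilde h=h^n\circ Q\circ G\circ h$ on $[x_0,0]$. The map $G\circ h$ sends this interval onto $[2,2+2z^{\gamma_*-1}]$. For a fixed small $\tau\ne0$ and large $n$, \eqref{EqQuad} shows that $\tilde h(0)$ has the sign of $\tau$. So we can choose $\tau=\tau_n\to0$ with $\tilde h(0)=0$. Then
$$0\le\tilde h'\le z^{1+o(1)}\cdot z^{-1}\cdot|x_0|\to0.$$
As in Lemma~\ref{LemStep}, the maps $\tilde h$ and $\tilde Q=h^n\circ Q$ satisfy (R1) and (R2), with $\tilde v=h^n(v)=\tilde h(x_0)$ and $-\tilde r\in(x_0,\tilde v)$.

By \eqref{EqQuad}, $h^n(F(J))$ lies to the left of $z$, within distance $o(z)$. So $G(h^n(F(J)))$ tends to $2$ from the left, and its image tends to $7/2$. The interval $J'=Q_-(G(h^n(F(J))))$ lies just to the left of $v_-$. There $\gamma>\gamma_*$, and hence $h^n>z$. Therefore
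$$x_0<h^{n-1}(J')<h^{n-1}(v_-)<h^n(v)=\tilde v.$$
Applying $\tilde h$, we see that the perturbed function is ready, with
$$\tilde Q_-=\tilde h\circ h^{n-1}\circ Q_-,\qquad\tilde F=\tilde Q_-\circ G\circ h^n\circ F.$$
Among the factors added to $F$, only $Q_-$ uses the branch $(3,4)$. The factor $G$ spends $M\to\infty$ steps in $(0,1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThD}]
Apply Lemma~\ref{LemStepD} repeatedly, with $\varepsilon=1/k$ at the $k$-th step. Its conclusions about the orbit of $J$ are open conditions, so nested closed balls give a limit map $f$ that satisfies all of them. Then $\interior J$ is a wandering interval. It visits $(3,4)$ infinitely often, and these visits converge to $7/2$. So $A=\omega_f(J)$ is an infinite set with the isolated point $7/2$. If $A=\omega_f(x)$ with $x\in A\cap\XX$, the orbit of $x$ would pass through $7/2$ twice, and $A$ would be finite. So $A$ is not transitive.

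Finally, consider a component of the domain of $f^n$ that contains a fixed point of $f^n$. If its orbit uses the branch $(-1,0)$, then $f^n$ has negative Schwarzian derivative on this component. Its derivative then has no interior local minimum, so it has at most three fixed points there. Otherwise the orbit also avoids $(3,4)$, which is mapped into $(-1,0)$. In that case $f^n$ is affine and expanding. Hence $\#\fix(f^n)<\infty$.
\end{proof}

\begin{thebibliography}{BPP2}

\bibitem[BM]{BM} D. Berry and B. D. Mestel, \emph{Wandering intervals for Lorenz maps with bounded nonlinearity}, Bull. London Math. Soc. 23 (1991), 183--189.

\bibitem[BL]{BL} A. M. Blokh and M. Lyubich, \emph{Non-existence of wandering intervals and structure of topological attractors of one dimensional dynamical systems. 2. The smooth case}, Ergodic Theory Dynam. Systems 9 (1989), 751--758.

\bibitem[Br]{Br} P. Brand\~ao, \emph{Topological attractors of contracting Lorenz maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1409--1433.

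\bibitem[BPP1]{BPP1} P. Brand\~ao, J. Palis and V. Pinheiro, \emph{On the finiteness of attractors for one-dimensional maps with discontinuities}, arXiv:1401.0232.

\bibitem[BPP2]{BPP2} P. Brand\~ao, J. Palis and V. Pinheiro, \emph{On the finiteness of attractors for piecewise $C^2$ maps of the interval}, arXiv:1506.00276.

\bibitem[CCG]{CCG} A. Calder\'on, E. Catsigeras and P. Guiraud, \emph{A spectral decomposition of the attractor of piecewise contracting maps of the interval}, arXiv:1903.08591.

\bibitem[DM]{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem[Gu]{Gu} J. Guckenheimer, \emph{Sensitive dependence to initial conditions for one dimensional maps}, Comm. Math. Phys. 70 (1979), 133--160.

\bibitem[Ha]{Ha} G. R. Hall, \emph{A $C^\infty$ Denjoy counterexample}, Ergodic Theory Dynam. Systems 1 (1981), 261--272.

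\bibitem[Ho]{Ho} F. Hofbauer, \emph{Piecewise invertible dynamical systems}, Probab. Theory Related Fields 72 (1986), 359--386.

\bibitem[HR]{HR} F. Hofbauer and P. Raith, \emph{Topologically transitive subsets of piecewise monotonic maps, which contain no periodic points}, Monatsh. Math. 107 (1989), 217--239.

\bibitem[LY]{LY} T.-Y. Li and J. A. Yorke, \emph{Ergodic transformations from an interval into itself}, Trans. Amer. Math. Soc. 235 (1978), 183--192.

\bibitem[MMS]{MMS} M. Martens, W. de Melo and S. van Strien, \emph{Julia--Fatou--Sullivan theory for real one-dimensional dynamics}, Acta Math. 168 (1992), 273--318.

\bibitem[Mi]{Mi} J. Milnor, \emph{On the concept of attractor}, Comm. Math. Phys. 99 (1985), 177--195.

\bibitem[Pi]{Pi} V. Pinheiro, \emph{Topological and statistical attractors for interval maps}, arXiv:2109.04579.

\bibitem[Sc]{Sc} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963), 453--458.

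\bibitem[Sw]{Sw} G. \'Swi\c{a}tek, \emph{Rational rotation numbers for maps of the circle}, Comm. Math. Phys. 119 (1988), 109--128.

\bibitem[Yo]{Yo} J.-C. Yoccoz, \emph{Il n'y a pas de contre-exemple de Denjoy analytique}, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984), 141--144.

\end{thebibliography}

\end{document}
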